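\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hh}{{\mathbb{H}}}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\s}{{\mathbb{S}}}
\newcommand{\B}{{\mathbb{B}}}
\newcommand{\pol}{{\mathcal{P}}}
\newcommand{\re}{\operatorname{Re}}

\title{\bf The problems of Smale and Sendov for regular quaternionic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\hh$ denote the skew field of quaternions. We study three classical problems on critical points for the polynomials $P(q) = \sum q^l a_l$ with $a_l \in \hh$. We first solve Smale's mean value problem: the best constant in degree $n$ is exactly $(2^n-n-1)/(n(n-1))$, whereas in the complex case it never exceeds $4$. The growth remains exponential if each critical point may be replaced by any of its conjugates. We then prove that the dual mean value inequality holds with no positive constant when $n \geq 10$: there is a polynomial with a simple zero at the origin whose only critical point is another zero. Finally, we show that the quaternionic version of Sendov's conjecture is false in every degree $n \geq 3$, and that the smallest radius which works in all degrees is $2$.
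\end{abstract}


\section{Introduction}\label{introduction}

Let $\hh = \rr + \rr i + \rr j + \rr k$ be the skew field of quaternions, with $i^2=j^2=k^2=ijk=-1$. We write $\B$ for its open unit ball and $\s$ for the 2-sphere of square roots of $-1$. Each $I \in \s$ spans, together with $1$, a copy $L_I$ of the complex field. In the function theory of G. Gentili and D. C. Struppa \cite{advances}, a function is called \emph{regular} when it is holomorphic along every $L_I$. The regular polynomials are those with coefficients on the right, and they come with a natural derivative.

\begin{definition}
A \textnormal{regular polynomial} of degree $n$ is a function $P(q) = \sum_{l=0}^n q^l a_l$ with $a_l \in \hh$, $a_n \neq 0$. Its \textnormal{derivative} is $P'(q) = \sum_{l=1}^n l\, q^{l-1} a_l$, and the zeros of $P'$ are called the \textnormal{critical points} of $P$.
\end{definition}

The zeros of these polynomials are well understood (see \cite{niven, zeros, milan}). Less is known about the relation between $P$ and $P'$. S. G. Gal and I. Sabadini \cite{galsabadini} proved that Bernstein's inequality extends to $\hh$, while the Erd\H{o}s-Lax inequality does not. R. Ghiloni and A. Perotti \cite{gausslucas} showed that the natural form of the Gauss-Lucas theorem holds only in degree $2$, and found a substitute for it. Here we consider three further problems of the complex theory, whose quaternionic versions have not, to our knowledge, been settled.

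The first comes from S. Smale's work on Newton's method \cite{smale}.

\begin{theorem}[Smale]
A complex polynomial $P$ of degree $n \geq 2$ with $P(0)=0$ and $P'(0)=1$ has a critical point $\zeta$ such that $|P(\zeta)| \leq 4 |\zeta|$.
\end{theorem}

Smale's \emph{mean value problem} asks for the best constant in this inequality, and he suggested the values $1$ and $1-1/n$. Improvements of the constant $4$ in each degree were given, among others, in \cite{bmn, cfl, crane, schmeisser}. The second problem is the \emph{dual mean value problem} of V. Dubinin and T. Sugawa \cite{dual}. They proved that some critical point satisfies $|P(\zeta)| \geq |\zeta|/(n4^n)$, and conjectured that the best constant is $1/n$. The third is \emph{Sendov's conjecture}: if all the zeros of a complex polynomial lie in the closed unit disc, then each of them is within distance $1$ of a critical point. It was proven for $n \leq 8$ by J. E. Brown and G. Xiang \cite{brown} and for all large $n$ by T. Tao \cite{tao}.

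All three statements make sense for regular polynomials. When the coefficients lie in a single $L_I$, the complex critical points are quaternionic ones, so the complex estimates carry over. We shall see that the general case is very different.

Section \ref{sectionpreliminary} collects the facts on zeros and factorization that we need. In section \ref{sectionsingle} we recall how to build polynomials of any degree with a single zero. This is our main tool, because it lets an arbitrarily small perturbation remove critical points.

In section \ref{sectionsmale} we solve the mean value problem. For $n \geq 2$, let $\pol_n$ be the set of regular polynomials of degree $n$ with $P(0)=0$ and $P'(0)=1$, and set
$$\mu(P) = \min \left\{ \frac{|P(\zeta)|}{|\zeta|} : P'(\zeta) = 0 \right\}, \qquad M_n = \frac{2^n-n-1}{n(n-1)}.$$

\begin{theorem}
For all $n \geq 2$ we have $\sup_{P \in \pol_n} \mu(P) = M_n$. The supremum is attained if and only if $n \leq 3$.
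\end{theorem}

\noindent Thus the constant $1-1/n$ is correct for $n=2,3$ and fails from $n=4$ on, the constant $1$ fails from $n=5$ on, and Smale's theorem itself fails from $n=8$ on. The number $M_n$ is the elementary bound obtained in the complex case by G. Schmeisser \cite{schmeisser}, and the upper estimate below is the noncommutative form of that bound. The new fact is that over $\hh$ it cannot be improved.

One might hope to recover a uniform constant by testing $P$ on the whole conjugacy class of each critical point. Section \ref{sectionspheres} shows that this is not possible.

\begin{theorem}
There are polynomials $P \in \pol_n$ such that
$$|P(q)| \geq (1+o(1)) \frac{2^{n-1}}{n^3} |q| \qquad (n \to \infty)$$
at every point $q$ which is conjugate to a critical point of $P$.
\end{theorem}

Section \ref{sectiondual} is devoted to the dual problem, for which we prove that

\begin{theorem}
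For each $n \geq 10$ there exists $P \in \pol_n$ which has exactly one critical point and vanishes at that point.
\end{theorem}

In section \ref{sectionsendov} we turn to Sendov's conjecture. Let $R_n$ be the least number with the following property: if a regular polynomial of degree $n$ has all its zeros in $\overline{\B}$, then each zero is within distance $R_n$ of a critical point.

\begin{theorem}
We have $R_2 = 1$ and $2 - \frac{2}{n+1} \leq R_n < 2$ for all $n \geq 3$. In particular, $\sup_n R_n = 2$.
\end{theorem}

We do not determine the individual values $R_n$ for $n \geq 3$, nor the dual constant for $3 \leq n \leq 9$. Our examples use noncommuting coefficients in an essential way, and have no bearing on the complex problems.


\section{Preliminary results}\label{sectionpreliminary}

Two quaternions $p,q$ are \emph{conjugate} if $q = c^{-1}pc$ for some $c \neq 0$. The conjugacy class of $p = x+yI$ (with $x,y \in \rr$, $I \in \s$) is $[p] = x+y\s$. All its points have modulus $|p|$ and satisfy
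\begin{equation}\label{class}
q^2 - q(p+\bar p) + p \bar p = 0,
\end{equation}
and no other quaternion satisfies this equation.

The \emph{regular product} of $f(q) = \sum q^l a_l$ and $g(q) = \sum q^l b_l$ is
$$f*g(q) = \sum_{l,h} q^{l+h} a_l b_h.$$
It is associative, and we write $f^{*m}$ for the $m$-th power of $f$. If $f$ has real coefficients, then $f*g = g*f$ is the pointwise product $f(q)g(q)$. The \emph{symmetrization} of $f$ is $f^s = f * f^c$, where $f^c(q) = \sum q^l \bar a_l$. It has real coefficients, and $(f*g)^s = f^s g^s$. The next two theorems can be found in \cite{zeros}; the existence of a zero goes back to \cite{niven}.

\begin{theorem}\label{product}
Let $f,g$ be regular polynomials and let $p \in \hh$. Then $f*g(p) = 0$ if $f(p)=0$, and
$$f*g(p) = f(p)\, g\big(f(p)^{-1}p f(p)\big)$$
if $f(p) \neq 0$.
\end{theorem}

\begin{theorem}\label{zeroset}
A nonconstant regular polynomial $f$ has a zero. A point $p$ is a zero of $f$ if and only if $f = (q-p)*g$ for some regular polynomial $g$. Moreover, $f^s(p)=0$ if and only if $f$ has a zero in $[p]$.
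\end{theorem}

For $p \neq 0$ we set $\ell_p(q) = 1 - qp^{-1}$. Note that $\ell_I(q) = 1+qI$ for $I \in \s$.

\begin{corollary}\label{factorization}
Let $f$ have degree $m \geq 1$ and let $p$ be a zero of $f$.
\begin{enumerate}
\item If $f$ is monic, then $f = (q-p_1)*\dots*(q-p_m)$ with $p_1 = p$.
\item If $f(0)=1$, then $f = \ell_{p_1}*\dots*\ell_{p_m}$ with $p_1=p$.
\end{enumerate}
For any factorization of either type, the classes which contain a zero of $f$ are exactly $[p_1], \dots, [p_m]$.
\end{corollary}

\begin{proof}
Both factorizations follow from theorem \ref{zeroset} by induction; for the second one, use $q-p = \ell_p * (-p)$. By (\ref{class}), the symmetrizations of $q-p_l$ and of $\ell_{p_l}$ vanish exactly on $[p_l]$. Hence $f^s$ vanishes exactly on the union of these classes, and theorem \ref{zeroset} gives the last statement.
\end{proof}

Convergence of polynomials of bounded degree always means convergence of their coefficients.

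\begin{remark}\label{continuity}
If $f_\nu \to f$ and all these polynomials have the same degree, then the zeros of the $f_\nu$ stay bounded and each of their limit points is a zero of $f$.
\end{remark}

Indeed, a zero of $\sum_{l=0}^m q^l a_l$ satisfies $|q|^m|a_m| \leq \sum_{l<m}|q|^l|a_l|$. Finally, integrating term by term shows that every $P \in \pol_n$ satisfies
\begin{equation}\label{integral}
P(q) = q \int_0^1 P'(tq)\,dt.
\end{equation}


\section{Polynomials with a single zero}\label{sectionsingle}

The conjugation which appears in theorem \ref{product} sends a whole sphere, minus one point, to a single point. This identity is taken from \cite{milan}. In \cite{moebius} it is used to show that a regular fractional transformation with a non-real pole has no continuous extension. We include the short proof.

\begin{lemma}\label{collapse}
Let $p \in \hh \setminus \rr$. For all $q \in [p] \setminus \{p\}$ we have $\ell_p(q)^{-1} q\, \ell_p(q) = \bar p$.
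\end{lemma}

\begin{proof}
Equation (\ref{class}) can be written as $q(p-q) = (p-q)\bar p$. Multiply on the right by $p^{-1}$, which commutes with $\bar p$. Since $\ell_p(q) = (p-q)p^{-1}$, we get $q\,\ell_p(q) = \ell_p(q) \bar p$.
\end{proof}

The following consequence is also known (see \cite{milan}, where it is stated for monic factors).

\begin{proposition}\label{single}
Let $p_1, \dots, p_m$ be non-real quaternions in the same conjugacy class, with $p_{l+1} \neq \bar p_l$ for $1 \leq l < m$. Then $p_1$ is the only zero of $\ell_{p_1}*\dots*\ell_{p_m}$.
\end{proposition}

\begin{proof}
The case $m=1$ is clear. Let $m>1$ and assume that $p_2$ is the only zero of $g = \ell_{p_2}*\dots*\ell_{p_m}$. By theorem \ref{product}, $p_1$ is a zero of $\ell_{p_1}*g$, and any other zero $q$ satisfies $\ell_{p_1}(q)^{-1} q\, \ell_{p_1}(q) = p_2$. Such a $q$ would belong to $[p_2] = [p_1]$, and lemma \ref{collapse} would give $p_2 = \bar p_1$, against the hypothesis.
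\end{proof}

For instance, $\ell_i * \ell_{-i} = 1+q^2$ vanishes on all of $\s$, but $\ell_i*\ell_I$ vanishes only at $i$ for every $I \in \s \setminus \{-i\}$. So the converse of remark \ref{continuity} is false: a zero of $f$ need not be a limit of zeros of the $f_\nu$. We shall apply this to derivatives.


\section{The mean value constant}\label{sectionsmale}

The critical points of $P \in \pol_n$ form a nonempty compact set which does not contain $0$, so $\mu(P)$ is well defined. The substitution $s = 1+t$ shows that
\begin{equation}\label{constant}
\int_0^1 (1-t)(1+t)^{n-2}\,dt = \frac{2^n-n-1}{n(n-1)} = M_n.
\end{equation}

\begin{lemma}\label{upper}
Let $P \in \pol_n$ and let $\zeta$ be a critical point of least modulus. Then $|P(\zeta)| \leq M_n |\zeta|$. Equality implies $P' = \ell_\zeta * \ell_{-\zeta}^{*(n-2)}$.
\end{lemma}

\begin{proof}
By corollary \ref{factorization}, $P' = \ell_\zeta * g$, where $g = \ell_{p_2}*\dots*\ell_{p_{n-1}}$ and each class $[p_l]$ contains a critical point. Hence $|p_l| \geq |\zeta|$. Expanding the product, we find
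$$|g(t\zeta)| \leq \prod_{l=2}^{n-1} \left(1 + t\frac{|\zeta|}{|p_l|}\right) \leq (1+t)^{n-2}$$
for $0 \leq t \leq 1$. Since $\ell_\zeta(t\zeta) = 1-t$ is real, theorem \ref{product} gives $P'(t\zeta) = (1-t)g(t\zeta)$. The inequality now follows from (\ref{integral}) and (\ref{constant}).

In case of equality, $|g(t\zeta)| = (1+t)^{n-2}$ on $[0,1]$. Since $g(t\zeta) = 1 - t\sum_l \zeta p_l^{-1} + O(t^2)$, differentiation at $t=0$ yields $-\sum_l \re(\zeta p_l^{-1}) = n-2$. There are $n-2$ terms and $|\zeta p_l^{-1}| \leq 1$, so $p_l = -\zeta$ for all $l$.
\end{proof}

The polynomial found in the equality case has the further critical point $-\zeta$ when $n \geq 3$. In the complex plane this is an obstruction to sharpness. In $\hh$ it can be removed.

\begin{theorem}\label{smale}
For all $n \geq 2$ we have $\sup_{P \in \pol_n} \mu(P) = M_n$. The supremum is attained if and only if $n \leq 3$.
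\end{theorem}

\begin{proof}
Lemma \ref{upper} gives $\mu(P) \leq M_n$. For $I \in \s$, let $P_I \in \pol_n$ be defined by
$$P_I' = \ell_i * \ell_I^{*(n-2)}.$$
If $I \neq -i$, then $i$ is the only critical point of $P_I$ by proposition \ref{single}, so that $\mu(P_I) = |P_I(i)|$. The coefficients of $P_I$ depend continuously on $I$, and $P'_{-i}(ti) = (1-t)(1+t)^{n-2}$. By (\ref{integral}) and (\ref{constant}),
$$\lim_{I \to -i,\ I \neq -i} \mu(P_I) = |P_{-i}(i)| = M_n.$$

The polynomials $q - q^2/2$ and $q - q^3/3$ have critical sets $\{1\}$ and $\{1,-1\}$, and attain $M_2 = 1/2$ and $M_3 = 2/3$. Suppose now that $n \geq 4$ and $\mu(P) = M_n$. By lemma \ref{upper}, $P' = \ell_\zeta * \ell_{-\zeta}^{*(n-2)}$ for some $\zeta$, so $P'(t\zeta) = (1-t)(1+t)^{n-2}$ for all real $t$. Thus $-\zeta$ is a critical point, and
$$\mu(P) \leq \int_0^1 (1-t^2)(1-t)^{n-3}\,dt < \int_0^1 (1-t^2)(1+t)^{n-3}\,dt = M_n,$$
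a contradiction.
\end{proof}

The multiplicity of the critical point in these examples plays no role.

\begin{remark}
The supremum is unchanged if we only admit polynomials whose critical points occupy $n-1$ distinct conjugacy classes.
\end{remark}

\begin{proof}
Fix $I \neq -i$ and define $P \in \pol_n$ by $P' = \ell_{r_1 i}*\ell_{r_2I}*\dots*\ell_{r_{n-1}I}$, with distinct $r_l>0$. By corollary \ref{factorization}, $P$ is of the required type. When all the $r_l$ tend to $1$, all the critical points of $P$ tend to $i$ by remark \ref{continuity}. Hence $\mu(P) \to \mu(P_I)$.
\end{proof}

We close this section with a word on the normalization. In the complex case, the inequality at the origin is equivalent, by translation, to
$$|P(\zeta)-P(q_0)| \leq K\, |\zeta-q_0|\,|P'(q_0)|$$
at an arbitrary noncritical point $q_0$. Real translations preserve regularity, so theorem \ref{smale} gives the best $K$ for every $q_0 \in \rr$. If non-real points $q_0$ are allowed, there is no finite $K$ even in degree $2$. Indeed, the only critical point of $P(q) = q^2-2qi-1$ is its zero $i$, and at $q_0 = i+\varepsilon j$ we have $P(q_0) = 2\varepsilon k - \varepsilon^2$, while $|i-q_0|\,|P'(q_0)| = 2\varepsilon^2$.


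\section{Mean values on critical spheres}\label{sectionspheres}

The polynomials $P_I$ of the previous section are large at their critical point $i$ but small at its conjugate $-i$. It is therefore natural to consider the smaller quantity
$$\mu^*(P) = \min\left\{ \frac{|P(q)|}{|q|} : q \text{ is conjugate to a critical point of } P\right\}.$$
To estimate it, we introduce a family of polynomials which will also serve in section \ref{sectiondual}. For $\theta \in \rr$ and a fixed integer $m \geq 1$, let
$$K_\theta = j\cos\theta + i \sin\theta \in \s, \qquad G_\theta = \ell_j * \ell_i^{*m} * \ell_{K_\theta},$$
and set
$$C = C(t) = \frac{(1+t)^m+(1-t)^m}{2}, \qquad S = S(t) = \frac{(1+t)^m-(1-t)^m}{2}.$$
Note that $0<S<C$ for $0<t<1$.

\begin{lemma}\label{values}
For all $t, \theta \in \rr$ and $J \in \s$,
\begin{align}
G_0(tJ) &= (1+t^2)C + J\big(2tC\, j + (1-t^2)S\, i\big), \label{gzero}\\
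G_\pi(tJ) &= (1-t^2)C + 2tS\,k + (1+t^2)S\,Ji, \label{gpi}\\
\re G_\theta(tj) &= (1-t)\big((1-t\cos\theta)C + tS\sin\theta\big). \label{gtheta}
\end{align}
\end{lemma}

\begin{proof}
Write $\ell_i^{*m} = u + v\,i$, where $u,v$ have real coefficients. The binomial formula gives $u(tJ) = C$ and $v(tJ) = SJ$. Since $(1+qj)*i = i*(1-qj)$,
\begin{align*}
G_0 &= u\,(1+qj)^{*2} + v\, i*(1-qj)*(1+qj) = u\,(1-q^2+2qj) + v\,(1+q^2)\,i,\\
G_\pi &= u\,(1+qj)*(1-qj) + v\, i*(1-qj)^{*2} = u\,(1+q^2) + v\,(1-q^2)\,i - 2qv\,k.
\end{align*}
Setting $q = tJ$ proves (\ref{gzero}) and (\ref{gpi}). Next, $G_\theta = \ell_j * H$ with $H = u + v\,i + qu\,K_\theta + qv\,iK_\theta$. As $\ell_j(tj) = 1-t$ is real, theorem \ref{product} yields
$$G_\theta(tj) = (1-t)H(tj) = (1-t)\big(C + S\,ji + tC\,jK_\theta - tS\,iK_\theta\big).$$
Formula (\ref{gtheta}) follows, because $\re(jK_\theta) = -\cos\theta$ and $\re(iK_\theta) = -\sin\theta$.
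\end{proof}

We also need a notation for some elementary integrals. For integers $0 \leq a \leq n-1$, let
$$\beta_a = \int_{-1}^1 (1-t)^a(1+t)^{n-1-a}\,dt = \frac{2^n}{n\binom{n-1}{a}}, \qquad e_a = \int_0^1 (1+t)^a(1-t)^{n-1-a}\,dt.$$
Then $0<e_a\leq 2^a$ and
\begin{equation}\label{beta}
\int_0^1 (1-t)^a(1+t)^{n-1-a}\,dt = \beta_a - e_a.
\end{equation}

\begin{theorem}\label{spheres}
As $n \to \infty$,
$$(1+o(1))\frac{2^{n-1}}{n^3} \leq \sup_{P \in \pol_n}\mu^*(P) \leq M_n.$$
\end{theorem}

\begin{proof}
The upper bound follows from $\mu^* \leq \mu$. For the lower one, take $m = n-3$ and define $P \in \pol_n$ by $P' = G_0$. All the critical points of $P$ lie in $\s$ by corollary \ref{factorization}. For $J \in \s$, formulas (\ref{integral}) and (\ref{gzero}) give $P(J) = J\big(A + J(Bj+Di)\big)$, where
$$A = \int_0^1 (1+t^2)C\,dt, \qquad B = \int_0^1 2tC\,dt, \qquad D = \int_0^1 (1-t^2)S\,dt.$$
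By (\ref{beta}),
\begin{align*}
2(A+B) &= \beta_0 - e_0 + e_2 \sim 2^n/n,\\
2(A-B) &= \beta_2 - e_2 + e_0 \sim 2^{n+1}/n^3,\\
2D &= \beta_1 - 2e_1 \sim 2^n/n^2.
\end{align*}
Hence $A \sim 2^{n-2}/n$ and $A^2-B^2-D^2 \sim 4^{n-1}/n^4$. For large $n$ and all $J \in \s$ we conclude that
$$|P(J)| \geq A - \sqrt{B^2+D^2} \geq \frac{A^2-B^2-D^2}{2A} \sim \frac{2^{n-1}}{n^3}. \qedhere$$
\end{proof}


\section{The dual mean value problem}\label{sectiondual}

We now look for a polynomial in $\pol_n$ which vanishes at all its critical points. We shall keep the critical set down to one point by proposition \ref{single}, and produce the zero by comparing two winding numbers.

Throughout this section $n \geq 10$, $m = n-5$ and $w = 1-t^2$. For $\varepsilon, \alpha \in \rr$ and $0 \leq \theta \leq \pi$, let
$$Q_{\varepsilon,\theta,\alpha} = \ell_{K_\alpha} * \ell_{-K_{\alpha+\varepsilon}} * G_\theta, \qquad \Phi(\varepsilon,\theta,\alpha) = \int_0^1 Q_{\varepsilon,\theta,\alpha}(tK_\alpha)\,dt.$$
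The polynomial $Q_{\varepsilon,\theta,\alpha}$ has degree $n-1$ and constant term $1$. The function $\Phi$ is continuous, and $2\pi$-periodic in $\alpha$.

Moreover, $\Phi$ takes its values in the plane $L_k = \rr + \rr k$. Indeed, each term in the expansion of $Q_{\varepsilon,\theta,\alpha}(tK_\alpha)$ is a real multiple of a product of an even number of elements of $\rr i + \rr j$, and the product of two such elements lies in the field $L_k$. Thus each $\Phi(\varepsilon,\theta,\cdot)$ is a closed plane curve.

\begin{lemma}\label{winding}
The curves $\Phi(0,0,\cdot)$ and $\Phi(0,\pi,\cdot)$ do not pass through $0$. Their winding numbers around $0$ are $0$ and $\pm1$, respectively.
\end{lemma}

\begin{proof}
We have $Q_{0,\theta,\alpha} = (1+q^2)G_\theta$, whose value at $tK_\alpha$ is $w\,G_\theta(tK_\alpha)$. Note also that, for each nonzero $c \in \rr i + \rr j$, the curve $\alpha \mapsto K_\alpha c$ runs once around the circle of center $0$ and radius $|c|$ in $L_k$. All the integrals below are over $[0,1]$.

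By (\ref{gzero}), $\Phi(0,0,\alpha) = A + K_\alpha(Bj+Di)$, where now
$$A = \int w(1+t^2)C, \qquad B = \int 2twC, \qquad D = \int w^2S.$$
The Cauchy-Schwarz inequality gives
$$A^2-B^2 = \int w(1-t)^2C \cdot \int w(1+t)^2C \geq \left(\int w^2C\right)^2 > D^2.$$
So the first curve is a circle which leaves $0$ in its exterior.

By (\ref{gpi}), $\Phi(0,\pi,\alpha) = X + Wk + UK_\alpha i$, where
$$X = \int w^2C, \qquad W = \int 2twS, \qquad U = \int w(1+t^2)S.$$
This circle has $0$ in its interior provided that $X^2 < (U-W)(U+W)$. Setting $e = e_1+e_3$ and using (\ref{beta}), we compute
$$2X = \beta_2, \qquad 2(U-W) = \beta_3 - e, \qquad 2(U+W) = \beta_1 - e.$$
Since $\beta_2^2/(\beta_1\beta_3) = \frac{2(n-3)}{3(n-2)} < \frac23$, it is enough to prove that
\begin{equation}\label{goal}
\left(1-\frac{e}{\beta_3}\right)\left(1-\frac{e}{\beta_1}\right) > \frac23.
\end{equation}
For $n=10$ we have
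$$e = \frac{11}{90}+\frac{22}{105} = \frac{209}{630} < \frac13, \qquad \beta_1 = \frac{1024}{90} > 11, \qquad \beta_3 = \frac{1024}{840} > \frac65.$$
These three inequalities persist for $n>10$. Indeed, $e$ decreases with $n$, while passing from $n$ to $n+1$ multiplies $\beta_a$ by $2(n-a)/(n+1)$, which exceeds $1$ for $a \leq 3$. Hence the left-hand side of (\ref{goal}) is greater than $\frac{13}{18}\cdot\frac{32}{33} > \frac23$.
\end{proof}

\begin{theorem}\label{dual}
For each $n \geq 10$ there exists $P \in \pol_n$ which has exactly one critical point and vanishes at that point.
\end{theorem}

\begin{proof}
Since $K_0=j$, formula (\ref{gtheta}) shows that $\re\Phi(0,\theta,0)>0$ for all $\theta \in [0,\pi]$. By this fact, lemma \ref{winding} and uniform continuity, we can fix $\varepsilon \in (0,\pi)$ so small that
\begin{enumerate}
\item $\Phi(\varepsilon,\theta,-\varepsilon) \neq 0$ for all $\theta \in [0,\pi]$;
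\item the curves $\Phi(\varepsilon,0,\cdot)$ and $\Phi(\varepsilon,\pi,\cdot)$ avoid $0$ and have different winding numbers around it.
\end{enumerate}
By the second property, the homotopy $\theta \mapsto \Phi(\varepsilon,\theta,\cdot)$ cannot avoid $0$. So there exist $\theta \in [0,\pi]$ and $\alpha \in \rr$ with $\Phi(\varepsilon,\theta,\alpha)=0$. By the first property, $K_{\alpha+\varepsilon} \neq j$.

Define $P \in \pol_n$ by $P' = Q_{\varepsilon,\theta,\alpha}$. This derivative is the regular product of the factors $\ell_p$, with $p$ running through
$$K_\alpha, \quad -K_{\alpha+\varepsilon}, \quad j, \quad i, \ \dots, \ i, \quad K_\theta.$$
For $p \in \s$ we have $\bar p = -p$, and no two consecutive terms of this list are opposite: $K_{\alpha+\varepsilon} \neq K_\alpha$, $K_{\alpha+\varepsilon} \neq j$, and $K_\theta \neq -i$ because $\sin\theta \geq 0$. By proposition \ref{single}, $K_\alpha$ is the only critical point of $P$. Finally, (\ref{integral}) gives $P(K_\alpha) = K_\alpha\Phi(\varepsilon,\theta,\alpha) = 0$.
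\end{proof}

\begin{corollary}
If $n \geq 10$, there is no $c>0$ such that every $P \in \pol_n$ has a critical point $\zeta$ with $|P(\zeta)| \geq c|\zeta|$.
\end{corollary}


\section{Critical points near a zero}\label{sectionsendov}

We finally estimate the radius $R_n$ defined in the introduction. Multiplying a polynomial on the right by a nonzero constant changes neither its zeros nor its critical points, so the upper bounds need only be proven for monic polynomials.

\begin{lemma}\label{derivative}
Let $P$ be monic of degree $n \geq 2$, with all its zeros in $\overline{\B}$. Then $|P'(0)| \leq n$, and $P$ has a critical point $\zeta$ with $n|\zeta|^{n-1} \leq |P'(0)|$. If $|P'(0)|=n$, then $P = (q-p)^{*n}$ with $|p|=1$.
\end{lemma}

\begin{proof}
By corollary \ref{factorization}, $P = (q-p_1)*\dots*(q-p_n)$ with $|p_l| \leq 1$. Up to sign, $P'(0)$ is the sum of the $n$ ordered products obtained from $p_1\cdots p_n$ by deleting one factor. Hence $|P'(0)| \leq n$. In case of equality these products are all equal and have modulus $1$, so all the $p_l$ have modulus $1$. Comparing the products which omit $p_l$ and $p_{l+1}$, we get $p_{l+1}=p_l$.

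Similarly, $P' = n\,(q-\zeta_1)*\dots*(q-\zeta_{n-1})$, so that $|P'(0)| = n|\zeta_1|\cdots|\zeta_{n-1}|$. It suffices to take a critical point in the class of the $\zeta_l$ of least modulus.
\end{proof}

\begin{theorem}\label{sendov}
We have $R_2 = 1$ and $2 - \frac{2}{n+1} \leq R_n < 2$ for all $n \geq 3$. In particular, $\sup_n R_n = 2$.
\end{theorem}

\begin{proof}
If $n=2$ and $a$ is a zero of $P$, then $P = (q-a)*(q-b)$ with $|a|,|b| \leq 1$, and the critical point $(a+b)/2$ is within distance $1$ of $a$. The example $q^2-1$ shows that $R_2=1$.

Let $n \geq 3$. Lemma \ref{derivative} provides a critical point in $\overline{\B}$, so $R_n \leq 2$. Suppose that $R_n=2$. Then there are monic polynomials $P_\nu$ of degree $n$, with all their zeros in $\overline{\B}$, and zeros $a_\nu$ of $P_\nu$ whose distance from the critical set tends to $2$. By corollary \ref{factorization} and compactness, we may assume that $P_\nu$ tends to a monic polynomial $P$ whose zeros lie in $\overline{\B}$. The critical point $\zeta_\nu$ given by lemma \ref{derivative} satisfies $|\zeta_\nu| \leq 1$ and $|\zeta_\nu-a_\nu| \to 2$, so $|\zeta_\nu| \to 1$. Therefore $|P'(0)|=n$, and
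$$P = (q-p)^{*n}, \qquad P' = n\,(q-p)^{*(n-1)}$$
with $|p|=1$. Both polynomials vanish only at $p$. This is clear if $p$ is real, and otherwise it follows from proposition \ref{single}, since $(q-p)^{*h} = \ell_p^{*h}\,(-p)^h$. By remark \ref{continuity}, $a_\nu$ and $\zeta_\nu$ both tend to $p$, a contradiction.

For the lower bound, set $y = \frac{n-1}{n+1}$ and $p = -yi$, and consider
$$F = (q-p)^{*(n-1)}*(q-i).$$
All the coefficients lie in $L_i$, so we may compute as in the complex case:
$$F' = n\,(q-p)^{*(n-2)}*(q-\bar p) = \ell_p^{*(n-2)}*\ell_{\bar p}\ F'(0).$$
For $\tilde p \in [p] \setminus \{\bar p\}$, let $P$ be the polynomial of degree $n$ determined by
$$P' = \ell_p^{*(n-2)}*\ell_{\tilde p}\ F'(0), \qquad P(i)=0.$$
Since $n \geq 3$, proposition \ref{single} shows that $p$ is the only critical point of $P$. Its distance from the zero $i$ is $1+y = 2-\frac{2}{n+1}$.

It remains to check that the zeros of $P$ lie in $\overline{\B}$ when $\tilde p$ is close to $\bar p$. As $\tilde p \to \bar p$ we have $P \to F$, hence
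$$P^s \to F^s = (q^2+y^2)^{n-1}(q^2+1).$$
The real polynomial $P^s$ has degree $2n$ and vanishes at $\pm i$, because $P(i)=0$. Its other $2n-2$ complex roots tend to $\pm yi$, so they eventually lie in the open unit disc. By theorem \ref{zeroset}, all the zeros of $P$ then lie in $\overline{\B}$.
\end{proof}


\end{document}
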